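\documentclass[11pt]{amsart}
\usepackage{enumerate,amsmath,amssymb,booktabs,geometry}
\allowdisplaybreaks
\def\E{{\mathbb E}}\def\P{{\mathbb P}}\def\R{{\mathbb R}}\def\N{{\mathbb N}}
\def\F{{\mathcal F}}\def\Fo{{\mathcal F}_{1\mathrm{st}}}
\def\cH{{\mathcal H}}\def\cL{{\mathcal L}}\def\cR{{\mathcal R}}
\def\cT{{\mathcal T}}\def\X{{\mathcal X}}\def\indic{{\mathbf 1}}
\newcommand{\mt}[1]{\boldsymbol{#1}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}

\begin{document}
\title[Sharp minimax asymptotics with random coefficients]{Sharp minimax asymptotics in the linear random coefficients model when regressors have limited variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\emph{Keywords}: Adaptation, Exact Constant, Ill-posed Inverse Problem, Minimax, Random Coefficients.}

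\begin{abstract}
We estimate the joint density of the intercept and slopes in a linear regression with random coefficients, when the regressors are only known to fill a cube. The density belongs to the classes introduced by Gaillac and Gautier. Under ordinary smoothness, we obtain the minimax rate for every smoothness index and, under a weak tail condition on the intercept, the exact constant. For supersmooth densities, we improve the known rate by a power of the sample size and prove that the new exponent is optimal, except possibly when smoothness in the intercept is very low. All lower bounds hold in the regression model itself. The upper bounds are attained by one estimator, which needs no knowledge of the smoothness, the tails of the intercept, or the density of the regressors, and no auxiliary sample.
\end{abstract}
\maketitle

\section{Introduction}
When individuals respond differently to a treatment or a price, an average effect says little about who gains and who loses. The linear random coefficients model describes the whole distribution of the effects. It is
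\begin{equation}\label{eRC}
Y=\alpha+\mt\beta^\top\mt X,\qquad (\alpha,\mt\beta^\top)\text{ independent of }\mt X,
\end{equation}
where $\mt\beta$ and $\mt X$ have dimension $p$. One observes $n$ independent copies of $(Y,\mt X^\top)$ and estimates the density $f$ of $(\alpha,\mt\beta^\top)$.

When the regressors have full support, rates of convergence are given in \cite{BFH,HKM,HM20}. Bounded regressors are more common and make the problem severely ill-posed. In that case, \cite{BM} proves consistency of a minimum distance estimator, and \cite{HH} obtains logarithmic minimax rates in the related model of limited angle tomography.

The closest work is that of Gaillac and Gautier \cite{GG}, whose statements we number as in the arXiv version. It allows for any $p$ and unbounded coefficients, defines smoothness through the singular functions of the truncated Fourier transform, and shows that polynomial rates are possible. However, it has only one lower bound in model \eqref{eRC}. That bound is for bounded slopes and matches the upper bound only when the smoothness is at least $2+k_q/2$, where $k_q\in\{1,p\}$ depends on the class. The other lower bounds are for a white noise model. The estimator divides by an estimate of the density of $\mt X$ computed from a second sample. Holzmann and Meister \cite{HM24} have since shown how to estimate inverse density weighted expectations without such a division, and discuss random coefficients among the applications. To our knowledge, the gaps between the upper and lower bounds of \cite{GG} have remained open.

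This paper determines the minimax mean integrated squared error in model \eqref{eRC}. Table \ref{tab} compares the results. There, $L_n=\ln n/\ln\ln n$, the parameters $\sigma$ and $\kappa$ measure smoothness, and $\mu$ and $\nu$ measure the tails of $\alpha$.

\begin{table}[ht]\centering\footnotesize
\begin{tabular}{@{}llll@{}}\toprule
Class (Section \ref{ssets})&Lower bound in \cite{GG}&Upper bound in \cite{GG}&Minimax risk (Theorem \ref{tmain})\\\midrule
(C.1), bounded slopes&$L_n^{-2(\sigma\vee(2+k_q/2))}$&$L_n^{-2\sigma}$&$(\mathsf P(\mu)+o(1))L_n^{-2\sigma}$\\
(C.1), unbounded slopes&$(\ln n)^{-2\sigma}$, $\sigma>1/2$ $(*)$&$L_n^{-2\sigma}$&$(\mathsf P(\mu)+o(1))L_n^{-2\sigma}$\\
(C.2), unbounded slopes&$n^{-\kappa/(\kappa+k_q)}$ $(*)$&none&$e^{-(1+o(1))\sqrt{\kappa\mu\ln n/k_q}}$\\
(C.3)&none for these tails&$n^{-\kappa/(\kappa+(\nu+1)k_q)+o(1)}$&$n^{-\kappa/(\kappa+\nu k_q)+o(1)}$\\\bottomrule
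\end{tabular}
\medskip
\caption{The explicit constant $\mathsf P(\mu)$ is defined in \eqref{econst}, and $(*)$ refers to the white noise model. The last column assumes $\mu\ge1$ and the last row enough smoothness in the intercept.}\label{tab}
\end{table}

For example, when $\kappa=\nu=k_q=1$, the last row replaces $n^{-1/3}$ by $n^{-1/2}$. The gain comes from the interpolation step. As in \cite{GG}, the partial Fourier transform of $f$ is interpolated near the origin, where the inversion is most unstable. We do this on an interval which is longer by a factor $L_n$. This multiplies the error by only $n^{o(1)}$, while the smallest singular value in use grows by a power of $n$.

The main difficulty in the lower bounds is to keep the hypotheses nonnegative and in the class, although the singular functions depend on the frequency. For (C.1) and (C.2) we compare these functions with orthogonal polynomials. Two hypotheses then give the exact constant, as in deconvolution with dominating bias \cite{BT}. For (C.3) we apply the finite propagation speed method of \cite{CGT} to the prolate differential operator. The estimator combines piecewise polynomial least squares, in the spirit of \cite{HM24}, with soft thresholding \cite{Donoho}. We also show that the supersmooth classes with bounded intercept considered in \cite{GG} contain no density.

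\section{Notations}
We write $\wedge$ and $\vee$ for the minimum and maximum, $\N_0$ for the nonnegative integers, and $|\cdot|_q$ for the $\ell_q$ norm. Vectors are in bold, and a function indexed by $\mt m\in\N_0^p$ is a tensor product. The letter $C$ denotes positive constants which can change at each occurrence. They can depend on all fixed parameters, including those fixed in a proof, but not on $n$ or $f$. Statements involving $n$ are for $n$ large enough.

The Fourier transform is $\F[u](\mt x)=\int e^{i\mt b^\top\mt x}u(\mt b)d\mt b$, and $\Fo$ acts on the first variable only. The weight $W_{[-R,R]}$ equals $1$ on $[-R,R]$ and $\infty$ elsewhere. Throughout, $W$ is either $W_{[-R,R]}$, in which case $\iota:=1$, or $\cosh(\cdot/R)$, in which case $\iota:=0$. The norm and scalar product of $L^2(W)$ and $L^2(W^{\otimes p})$ are $\|\cdot\|_W$ and $\langle\cdot,\cdot\rangle_W$, and $\|f\|^2:=\int\|f(a,\cdot)\|_W^2da$. For functions of the frequency $t$, the norm $\|\cdot\|$ uses the measure $dt/(2\pi)$, so that $\|\Fo[f]\|=\|f\|$.

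\section{Preliminaries}
Let $\X=[-x_0,x_0]^p$. As in \cite{GG}, $x_0$ and $W$ are known. The upper bounds use only the next condition on the regressors.
\begin{assumption}\label{aup}
There is $c_{\mt X}<\infty$ such that $\P(\mt X\in B)\ge\mathrm{Leb}(B)/c_{\mt X}$ for all Borel sets $B\subseteq\X$.
\end{assumption}

\subsection{Inverse problem in Hilbert spaces}
For $c\ne0$, the operator $\F_c:u\mapsto\F[u](c\,\cdot)$ from $L^2(W^{\otimes p})$ to $L^2([-1,1]^p)$ is compact. It is injective because $\F[u]$ is analytic. Its singular value decomposition $(\sigma^c_{\mt m},\varphi^c_{\mt m},g^c_{\mt m})_{\mt m\in\N_0^p}$, where $\F_c\varphi^c_{\mt m}=\sigma^c_{\mt m}g^c_{\mt m}$, is the tensor product of the one for $p=1$, arranged by decreasing singular values. With $F:=\Fo[f]$, model \eqref{eRC} gives
\begin{equation}\label{ePhi}
\Phi(t,\mt u):=\E[e^{itY}\mid\mt X=x_0\mt u]=\F_{x_0t}[F(t,\cdot)](\mt u).
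\end{equation}
We also use a basis which does not depend on $t$. Let $p_j$ be the orthonormal polynomials for the weight $1/W$, with positive leading coefficients. Then the functions $e_j:=p_j/W$ form an orthonormal basis of $L^2(W)$, and $\langle u,e_j\rangle_W=\int up_j$.

\subsection{Sets of smooth and integrable functions}\label{ssets}
Let $q\in\{1,\infty\}$, $k_1:=1$, $k_\infty:=p$, $s>0$, and $\phi(t):=1\vee|t|^s$. With $b_{\mt m}(t):=\langle F(t,\cdot),\varphi^{x_0t}_{\mt m}\rangle_W$, define
$$\|f\|_\phi:=\|\phi F\|,\qquad\|f\|_\omega^2:=\sum_{\mt m\in\N_0^p}\omega_{|\mt m|_q}^2\|b_{\mt m}\|^2,\qquad\|f\|_w:=\|f\|_{L^2(w\otimes W^{\otimes p})}.$$
The class $\cH$ consists of the probability densities such that
\begin{equation}\label{eclass}
\|f\|_\phi\le l,\qquad\|f\|_\omega\le l,\qquad\|f\|_w\le M.
\end{equation}
It is the set $\cH^{q,\phi,\omega}_{w,W}(l,M)\cap\mathcal D$ of \cite{GG}. For $\sigma,\kappa,\mu,\nu>0$, we consider three cases:
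\begin{enumerate}[(C.1)]
\item $\omega_k=1\vee k^\sigma$ and $w=1\vee|\cdot|^\mu$, with either $W$;
\item $\omega_k=e^{\kappa k}$ and $w=1\vee|\cdot|^\mu$, with either $W$;
\item $\omega_k=e^{\kappa k\ln(k+1)}$, $W=W_{[-R,R]}$, and $w\ge1$ is finite, even, nondecreasing on $[0,\infty)$, and such that $\ln\ln w(a)/\ln a\to1/\nu$ as $a\to\infty$.
\end{enumerate}
These formulas define $\omega_k$ for all real $k\ge0$. Case (C.1) is that of (T2.1) and (T3.1) in \cite{GG}, and (C.3) contains (T2.2a) with the same $\nu$.

Being a density can use up part of the radius $l$. We take $\cH$ nonempty and set
$$l_0:=\inf_{f\in\cH}\|f\|_\omega.$$
\begin{proposition}\label{pclass}
\begin{enumerate}[(i)]
\item In all three cases, some density satisfies \eqref{eclass} with strict inequalities if $l$ and $M$ are large enough. In (C.1) and (C.2) with $\mu\le1$, this holds for all $l,M>0$, and $l_0=0$.
\item For either $W$, if $\omega_k\ge e^{\kappa k}/C$, $\|f\|_\omega<\infty$, and $f(a,\cdot)=0$ for $a$ outside a bounded interval, then $f=0$.
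\end{enumerate}
\end{proposition}
By (ii), the classes in (T2.2b), (T3.2), (T4.2), and (T4.3) of \cite{GG} contain no density. This is why they do not appear in our list.

\subsection{Interpolation}
For an integer $J\ge1$ and $\epsilon>0$, let
$$\mathcal I_\epsilon[\xi](t):=\frac1{8^J\epsilon}\int_{8^J\epsilon}^{2\cdot8^J\epsilon}\sum_{k=1}^J(-1)^{k+1}\binom Jk\xi(t+ky)\,dy.$$
This operator has a small norm on $(-\epsilon,\epsilon)$ and is accurate for many tail conditions at once.
\begin{proposition}\label{pinter}
For all $\xi,g\in L^2(\R)$ and $0<\mu\le2J$,
\begin{align}
\|\mathcal I_\epsilon[\xi]\|_{L^2(-\epsilon,\epsilon)}&\le2^{(1-J)/2}\|\xi\|_{L^2(\epsilon,3J8^J\epsilon)},\label{eI1}\\
\|\F[g]-\mathcal I_\epsilon[\F[g]]\|&\le2^J(8^J\epsilon)^{\mu/2}\big\||\cdot|^{\mu/2}g\big\|_{L^2(\R)}.\label{eI2}
\end{align}
\end{proposition}
For long intervals we use a special case of Nazarov's uncertainty inequality \cite{Nazarov} (see also \cite{Fuchs}). There is an absolute constant $C$ such that, if $g\in L^2(\R)$ vanishes outside $[-A,A]$, then
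\begin{equation}\label{eNaz}
\|g\|_{L^2(\R)}\le Ce^{CA\epsilon}\|\F[g]\|_{L^2(\R\setminus(-\epsilon,\epsilon))}\quad\text{for all }\epsilon>0.
\end{equation}

\subsection{Risk}
The maximal risk of an estimator and the minimax risk are
$$\cR_n(\widehat f):=\sup_{f\in\cH}\E\|\widehat f-f\|^2,\qquad\cR_n^*:=\inf_{\widehat f}\cR_n(\widehat f).$$
The estimators in the infimum may use $\cH$ and the law of $\mt X$. The results involve
\begin{equation}\label{econst}
\mathsf P(\mu):=(l^2-l_0^2)\left(2k_q\left(\iota+\frac{2\sigma}\mu\right)\right)^{2\sigma},\qquad\vartheta_1:=\frac\kappa{\kappa+\nu k_q},\qquad\vartheta_2:=\frac{2s}{2s+p+1}.
\end{equation}

\section{Lower bounds}
\begin{assumption}\label{alow}
$\mt X$ has a bounded density with support in $\X$, and some density satisfies \eqref{eclass} with strict inequalities.
\end{assumption}
\begin{theorem}\label{tlow}
In model \eqref{eRC}, under Assumption \ref{alow},
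\begin{enumerate}[(T1.1)]
\item[(T1.1)] in case (C.1), $\liminf_nL_n^{2\sigma}\cR_n^*\ge\mathsf P(\mu\vee1)>0$;
\item[(T1.2)] in case (C.2), $\ln\cR_n^*\ge-(1+o(1))\sqrt{\kappa(\mu\vee1)\ln n/k_q}$;
\item[(T1.3)] in case (C.3), $\cR_n^*\ge n^{-\vartheta_1+o(1)}$, and also $\cR_n^*\ge n^{-\vartheta_2+o(1)}$ if $s\ge(p+2)/4$.
\end{enumerate}
With a smaller positive constant, (T1.1) also holds for the unweighted loss of $L^2(\R^{p+1})$.
\end{theorem}
Statement (T1.1) places no restriction on $\sigma$. It shows that the factor $\ln\ln n$ in the rate is necessary for $W=\cosh(\cdot/R)$ too. Statement (T1.2) shows that exponential smoothness does not give a polynomial rate when the intercept has only polynomial tails.

\section{Estimation}
\subsection{Estimator}
The first two steps estimate $F$ at each frequency.

\smallskip\noindent(S.1) Split $[-1,1]^p$ into $\lceil n^{2/(2p+1)}\rceil^p$ equal cubes. Let $\mathcal V$ be the space of functions which are polynomials of degree less than $d_0:=3(p+1)(2p+1)$ on each cube. Let $\mt U_i:=\mt X_i/x_0$, and let sums over $i$ run over the observations with $\mt X_i\in\X$. On the event
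$$\Omega:=\Big\{\forall v\in\mathcal V,\ \sum\nolimits_i|v(\mt U_i)|^2\ge\frac n{\ln n}\|v\|^2_{L^2([-1,1]^p)}\Big\},$$
let $\widehat\Phi(t,\cdot)$ minimize $\sum_i|e^{itY_i}-v(\mt U_i)|^2$ over $v\in\mathcal V$, and set $\widehat c_{\mt m}(t):=\langle\widehat\Phi(t,\cdot),g_{\mt m}^{x_0t}\rangle_{L^2([-1,1]^p)}$.

\smallskip\noindent(S.2) Let $\lambda_n:=(\ln n)^2/\sqrt n$ and $\mathcal A:=\{(t,\mt m):|t|\le n^{1/(p+1)},\ |\mt m|_\infty\le n,\ \sigma_{\mt m}^{x_0t}\ge1/n\}$. Set $\widetilde F:=0$ outside $\Omega$ and, on $\Omega$,
$$\widetilde F(t,\cdot):=\sum_{\mt m:(t,\mt m)\in\mathcal A}\frac{\widehat c_{\mt m}(t)}{\sigma_{\mt m}^{x_0t}}\left(1-\frac{\lambda_n}{|\widehat c_{\mt m}(t)|}\right)_+\varphi_{\mt m}^{x_0t}.$$

The next two steps are two ways of correcting $\widetilde F$ near $t=0$. The first interpolates each polynomial degree on its own interval.

\smallskip\noindent(S.3) Let $J:=3+\lceil\ln\ln\ln n\rceil$, $k_0:=\lceil\sqrt{\ln n/J}\rceil$, and $\epsilon_*:=e^{-J^2}$. Let $\epsilon_k:=k^\iota n^{-(1-3/J)/(2k)}$ for $k\ge k_0$, and $\epsilon_k:=\epsilon_{k_0}$ for $k<k_0$. Let $K_*$ be the largest $k$ with $\epsilon_k\le\epsilon_*$. With $\widetilde\xi_{\mt j}(t):=\langle\widetilde F(t,\cdot),e_{\mt j}\rangle_W$, set
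$$\widehat\xi_{\mt j}(t):=\widetilde\xi_{\mt j}(t)\indic\{|t|\ge\epsilon_{|\mt j|_1}\}+\mathcal I_{\epsilon_{|\mt j|_1}}[\widetilde\xi_{\mt j}](t)\indic\{|t|<\epsilon_{|\mt j|_1}\}.$$
Define $\widehat f_1$ by
$$\Fo[\widehat f_1](t,\cdot):=\widetilde F(t,\cdot)\indic\{|t|\ge\epsilon_*\}+\indic\{|t|<\epsilon_*\}\sum_{|\mt j|_1\le K_*}\widehat\xi_{\mt j}(t)e_{\mt j}.$$

\smallskip\noindent(S.4) If $W=W_{[-R,R]}$, let $\widehat A:=pRx_0+\max_{i\le n}|Y_i|\indic\{\mt X_i\in\X\}$ and $\widehat\epsilon:=L_n/\widehat A$. Let $\widehat f_2$ minimize $\|\indic\{|t|\ge\widehat\epsilon\}(\Fo[g]-\widetilde F)\|$ over $g\in L^2([-\widehat A,\widehat A]\times[-R,R]^p)$. By \eqref{eNaz}, the minimizer exists and is unique.

\subsection{Upper bounds}
\begin{theorem}\label{tup}
Under Assumption \ref{aup}, for all values of the parameters of $\cH$,
\begin{enumerate}[(T2.1)]
\item in case (C.1), $\limsup_nL_n^{2\sigma}\cR_n(\widehat f_1)\le\mathsf P(\mu)$;
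\item in case (C.2), $\ln\cR_n(\widehat f_1)\le-(1+o(1))\sqrt{\kappa\mu\ln n/k_q}$;
\item in case (C.3), $\cR_n(\widehat f_2)\le n^{-(\vartheta_1\wedge\vartheta_2)+o(1)}$.
\end{enumerate}
\end{theorem}
The exponent in (T2.2a) of \cite{GG} is $\kappa/(\kappa+(\nu+1)k_q)$, under the condition $s\ge\kappa(p+1)/(2k_q(\nu+1))$. Whenever this inequality is strict, $\vartheta_1\wedge\vartheta_2$ is strictly larger.

\subsection{Data-driven estimator}
Neither $\widehat f_1$ nor $\widehat f_2$ depends on $q,s,\omega,w,l$, or $M$. It remains to choose between them. Let $\widehat f:=\widehat f_1$ if $W=\cosh(\cdot/R)$. Otherwise, let $\widehat f$ be the projection of $\widehat f_2$, for the norm $\|\cdot\|$, onto the ball with center $\widehat f_1$ and radius $\varrho_n:=\exp(-J^{1/4}\sqrt{\ln n})$. Taking the positive part of its real part can only decrease the risk.

\begin{theorem}\label{tmain}
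Under Assumption \ref{aup}, $\widehat f$ satisfies the three bounds of Theorem \ref{tup}. If Assumption \ref{alow} also holds, then
\begin{enumerate}[(T3.1)]
\item in case (C.1), $\cR_n^*$ and $\cR_n(\widehat f)$ are of exact order $L_n^{-2\sigma}$ and, if $\mu\ge1$,
$$\cR_n^*\sim\cR_n(\widehat f)\sim(l^2-l_0^2)\left(2k_q\left(\iota+\frac{2\sigma}\mu\right)\frac{\ln\ln n}{\ln n}\right)^{2\sigma};$$
\item in case (C.2) with $\mu\ge1$, $\ln\cR_n^*\sim\ln\cR_n(\widehat f)\sim-\sqrt{\kappa\mu\ln n/k_q}$;
\item in case (C.3), if $\vartheta_1\le\vartheta_2$ or $s\ge(p+2)/4$, both risks equal $n^{-(\vartheta_1\wedge\vartheta_2)+o(1)}$.
\end{enumerate}
\end{theorem}
Thus, in (T3.1) with $\mu\ge1$, not knowing the class and the law of $\mt X$ costs nothing, even in the constant.

We do not determine the constants when $\mu<1$, the factor $n^{o(1)}$ in (T3.3), or the exponent when both $\vartheta_2<\vartheta_1$ and $s<(p+2)/4$. We do not revisit the nearly parametric case (T2.3) of \cite{GG}. The sequences in (S.1)--(S.4) are chosen for the asymptotic analysis and are not calibrated for small samples.

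\appendix
\numberwithin{equation}{section}
\section{Proofs of the main results}
\subsection{Notations and preliminaries}
Replacing $(\mt\beta,\mt X)$ by $(\mt\beta/r,r\mt X)$ multiplies $\|\cdot\|$ and the three norms in \eqref{eclass} by the same constant. It changes the singular values by a constant factor. So we take $W=W_{[-1,1]}$ or $W=\cosh(\pi\cdot/2)$. When $t$ is present, $c$ stands for $x_0t$. A quantity is \emph{negligible} if it is $O(n^{-k})$ for all $k$. We write $\cT f(y|\mt x):=\int f(y-\mt x^\top\mt b,\mt b)d\mt b$. If $f$ is a density, this is the conditional density of $Y$ given $\mt X=\mt x$.

When $W=W_{[-1,1]}$, let $\cL_0=-\frac d{db}(1-b^2)\frac d{db}$ be the self-adjoint operator with $\cL_0e_j=j(j+1)e_j$. Let $\chi_0^c<\chi_1^c<\cdots$ and $\psi_m^c$ be the eigenvalues and real normalized eigenfunctions of $\cL_c:=\cL_0+c^2b^2$. These are the prolate spheroidal wave functions (PSWF). We use two classical facts. First, $\varphi_m^c$ is $\psi_m^c$ up to a factor of modulus one, and $|\F_c\psi_m^c|=\sigma_m^c|\psi_m^c|$ \cite{SP}. Second, $\chi_m^c/c\to2m+1$ as $c\to\infty$ for fixed $m$ \cite{Slepian}. By the min-max principle, $\chi_m^c$ is nondecreasing in $|c|$ and
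\begin{equation}\label{echi}
m\le\sqrt{\chi_m^c}\le m+1+|c|.
\end{equation}
The lemmas of Appendix \ref{aharm} use nothing else from this appendix.

\subsection{Lower bounds}\label{alower}
\subsubsection*{Proof of (T1.1) and (T1.2)}
Fix $\eta\in(0,1)$ and a density $f_*$ which satisfies \eqref{eclass} strictly. By convexity, $\|f_*\|_\omega$ can be taken arbitrarily close to $l_0$. Let $\mu':=\mu\vee1$.

\smallskip\noindent\textbf{Step 1: the hypotheses.} Let $g$ be a real Schwartz function with $\int g^2=1$ and $\F[g]$ supported in $[-1,1]$. Take an integer $d>\mu+1$, $g_0(a):=(\sin(a/(2d))/a)^{2d}$, and $\overline g:=C(g_0+g_0(\cdot+1))$. Then $\F[\overline g]$ is supported in $[-1,1]$, $\overline g(a)$ is of exact order $(1+|a|)^{-2d}$, and $\overline g\ge|g|$ for $C$ large.

In case (C.1), fix $\gamma\in(0,2\sigma/\mu')$. Choose an even integer $N$ and $\epsilon$ as follows:
\begin{align*}
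\text{(C.1):}\quad&N\sim(1+\eta)L_n/(2k_q(\iota+\gamma)),&&\epsilon=(\ln n)^{-\gamma};\\
\text{(C.2):}\quad&N\sim(1+\eta)\sqrt{\mu'\ln n/(4\kappa k_q)},&&\epsilon=e^{-2\kappa N/\mu'}.
\end{align*}
Let $\delta:=(l^2-\|f_*\|_\omega^2)^{1/2}/\omega_{(1+\eta)^3N}$. Take $u_N,\overline u_N$ from Lemma \ref{ldom}, with property (a) in case (C.1) and (b) in case (C.2). Set $U:=u_N^{\otimes k_q}\otimes e_0^{\otimes(p-k_q)}$, define $\overline U$ in the same way from $\overline u_N$, and let
$$h(a,\mt b):=\delta\sqrt\epsilon\,g(\epsilon a)U(\mt b),\qquad\overline h(a,\mt b):=\delta\sqrt\epsilon\,\overline g(\epsilon a)\overline U(\mt b),\qquad f_\pm:=(1-\tau)f_*+\overline h\pm h,$$
where $\tau:=\int\overline h$. We have $|h|\le\overline h$, $\int h=0$, and $\|h\|=\delta$.

\smallskip\noindent\textbf{Step 2: $f_\pm\in\cH$.} The number $\tau$ and the norms $\|\cdot\|_w$ and $\|\cdot\|_\phi$ of $h$ and $\overline h$ are at most $C\delta\epsilon^{-\mu'/2}\|\overline U\|_W$, which tends to $0$. So $f_\pm$ are densities and satisfy the first and third inequalities in \eqref{eclass}.

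Let $|t|\le\epsilon$. By Lemma \ref{lcomp} with a large fixed $y$, every $u\in\mathrm{span}\{e_{\mt j}:|\mt j|_q\le K\}$ satisfies
\begin{equation}\label{eBern}
\Big(\sum\nolimits_{\mt m}\omega_{|\mt m|_q}^2|\langle u,\varphi_{\mt m}^c\rangle_W|^2\Big)^{1/2}\le(\omega_{(1+\eta)K}+C)\|u\|_W.
\end{equation}
Taking $u=U$ and $K=(1+\eta)N$ gives $\limsup\|h\|_\omega^2<l^2-\|f_*\|_\omega^2$. We also have $\|\overline h\|_\omega\to0$. In case (C.1), apply \eqref{eBern} to each $e_{\mt j}$ and use (a) to get $\|\overline h\|_\omega\le C\delta$. In case (C.2), apply it to $\overline U$ and use (b).

Since $\|h\|_\omega$ is bounded and $\|h\|\to0$, $h$ tends weakly to $0$ for the scalar product of $\|\cdot\|_\omega$. Hence $\|f_\pm\|_\omega^2=\|f_*\|_\omega^2+\|h\|_\omega^2+o(1)\le l^2$.

\smallskip\noindent\textbf{Step 3: the two laws are close.} For $\mt x\in\X$,
$$\cT h(y|\mt x)=\frac{\delta\sqrt\epsilon}{2\pi}\int_{-1}^1e^{-it\epsilon y}\F[g](t)\,\F[U](t\epsilon\mt x)\,dt.$$
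By Lemma \ref{lsvd}(i), the analytic function $z\mapsto\F[U](z\epsilon\mt x)$ is bounded by $\Delta:=(C\epsilon/N^\iota)^{k_qN}$ on $|z|\le2$. Cauchy's estimates and $2d$ integrations by parts give
$$|\cT h(y|\mt x)|\le C\Delta\delta\sqrt\epsilon(1+\epsilon|y|)^{-2d}\le C\Delta\,\cT\overline h(y|\mt x),$$
where the last inequality uses $\overline U\ge e_0^{\otimes p}$. So the squared Hellinger distance between the laws of one observation under $f_+$ and $f_-$ is at most $C\Delta^2$. In both cases $\Delta^2\le n^{-1-\eta+o(1)}$. The total variation distance between the laws of the samples thus tends to $0$.

\smallskip\noindent\textbf{Step 4: conclusion.} Every function $v$ satisfies $\|v-f_+\|^2+\|v-f_-\|^2\ge2\|h\|^2$. Integrating against the minimum of the two laws gives $\cR_n^*\ge(1-o(1))\delta^2$. Let $\eta\to0$ and, in case (C.1), $\gamma\to2\sigma/\mu'$ and $\|f_*\|_\omega\to l_0$.

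For the unweighted loss, note that (a) makes $(\overline u_N)$ relatively compact in $L^2(W)$. Thus $\int_{|b|>C}u_N^2W\le1/2$ for some $C$, and $\|h\|_{L^2(\R^{p+1})}\ge\delta/C$. The same argument applies.\hfill$\square$

\subsubsection*{Proof of (T1.3)}
Fix $0<\eta<(1\wedge\nu)/4$ and let
$$A:=(\ln n)^{\nu-2\eta},\qquad A':=(\ln n)^{\nu-\eta},\qquad r:=1/(\nu-\eta/2).$$
Take an integer $d$ with $2d\eta\ge2\vee((r+1)\nu)$. Then $2d\ge r$, $(A')^r=o(\ln n)$, and
\begin{equation}\label{eAA}
(|a|/A)^{2d}\ge(\ln n)^2\vee|a|^{r+1}\quad\text{for }|a|\ge A'.
\end{equation}
Let $\Gamma(a):=\exp(-a^{2d})$ and $\rho:=2d/(2d-1)>1$.

\smallskip\noindent\textbf{Step 1: a dominating density.} The function $g_1:=e^{-|\cdot|^r}*\Gamma$ satisfies
$$e^{-(|a|+1)^r}/C\le g_1(a)\le Ce^{-(|a|/2)^r},$$
and $|\F[g_1](t)|\le Ce^{-|t|^\rho/C}$ by \eqref{eGS}. For an integer $k$, define $\overline f$ by
$$\Fo[\overline f](t,\cdot):=\F[g_1](t)\,(\F_c^*\F_c)^k[\indic_{[-1,1]^p}].$$
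The kernel of $\F_c^*\F_c$ is $\int_{[-1,1]^p}e^{itx_0\mt u^\top(\mt b'-\mt b)}d\mt u$. Hence $\overline f(a,\mt b)=4^{pk}\E[g_1(a-Z_{\mt b})]$ for a random variable with $|Z_{\mt b}|\le2kpx_0$. After normalization, $\overline f$ is a density and
\begin{equation}\label{efbar}
\overline f(a,\mt b)\ge e^{-(|a|+C)^r}/C\quad\text{on }\R\times[-1,1]^p.
\end{equation}
The norm $\|\overline f\|_\phi$ is finite, and so is $\|\overline f\|_w$ because $r>1/\nu$.

Fix $\rho'\in(1,\rho)$. If $x:=|\mt m|_\infty\ge C(1+|c|)^{\rho'}$, Lemma \ref{lsvd}(ii) gives $\sigma_{\mt m}^c\le x^{-(1-1/\rho')x}$. So, for a large fixed $k$,
$$\sup_{\mt m}\omega_{|\mt m|_q}(\sigma_{\mt m}^c)^{2k}\le\exp\big(C(1+|c|)^{\rho'}\ln(2+|c|)\big).$$
The decay of $\F[g_1]$ then gives $\|\overline f\|_\omega<\infty$. With $f_*$ satisfying \eqref{eclass} strictly, fix $\tau>0$ so small that $f_0:=(1-\tau)f_*+\tau\overline f$ does too.

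\smallskip\noindent\textbf{Step 2: the perturbations.} Lemma \ref{lwave} associates functions $G$ and $v$ with an interval $I$ and a unit vector $u$. We apply it in each coordinate $i$, with one of two sets of parameters.
\begin{enumerate}[(I)]
\item Let $\zeta:=1/(2(\kappa+\nu k_q))$, $N:=\lfloor\zeta L_n\rfloor$, $T:=\ln n/A$, and $D:=1$. For $i\le k_q$, take $u_i=e_N$ and $I_i=[(1-\eta)N,(1+\eta)N]$. For $i>k_q$, take $u_i=e_0$ and $I_i=[0,\eta N]$.
\item If $s\ge(p+2)/4$, let $T:=n^{1/(2s+p+1)}$ and $D:=\lfloor T\rfloor$. For all $i$, take $u_i=\psi_0^{x_0T}$ and $I_i=[0,20\sqrt{x_0T}]$.
\end{enumerate}
Let $\mathcal S$ be the space of functions $h$ such that, for some $\mt\theta\in\R^D$,
$$\Fo[h](t,\mt b)=\F[g](t)\prod_{i=1}^pv_i(x_0t,b_i),\qquad g(a)=\Gamma(a/A)\sum_{j=0}^{D-1}\theta_j\sin((T+j)a).$$
The $v_i$ are real and even in $t$, so $h$ is real and odd in $a$. Its coefficients satisfy
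\begin{equation}\label{ecoef}
|b_{\mt m}(t)|=|\F[g](t)|\prod_i\big|G_i\big(\sqrt{\chi^c_{m_i}}\big)\langle u_i,\psi^c_{m_i}\rangle_W\big|.
\end{equation}

We have $A\to\infty$ and $AT\ge\ln n$. By \eqref{eGS}, applied to $\Gamma^2$ (a dilation of $\Gamma$), the Gram matrix of the $D$ functions which make up $g$ is $(A/2)\int\Gamma^2$ times the identity, up to $o(A)$ in operator norm. By \eqref{eGS} again, outside $\mathcal J:=\{t:T/2\le|t|\le3T\}$,
\begin{equation}\label{eout}
|\F[g](t)|\le|\mt\theta|_2\exp\big(-(A(T+|t|))^\rho/C\big),
\end{equation}
which is negligible.

We claim that $\|v_i(c,\cdot)\|_W\ge1/2$ for $t\in\mathcal J$. Consider the spectral measure of $u_i$ for $\sqrt{\cL_c}$. In (I), $u_i=e_j$ with $j\in\{0,N\}$ and $\|(\cL_c-j(j+1))e_j\|_W\le c^2=o(N^2)$. So the measure has mass $1-o(1)$ within $\eta N/2$ of $j$. In (II), $\langle\cL_cu_i,u_i\rangle_W\le9\chi_0^{x_0T}\le18x_0T$. So it has mass at least $0.8$ on $[0,10\sqrt{x_0T}]$. In both cases $G_i\to1$ uniformly on these sets, which proves the claim. As $G_i$ is bounded, $\|h\|$ and $\|g\|_{L^2(\R)}$ are of the same order, and $\dim\mathcal S=D$.

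\smallskip\noindent\textbf{Step 3: bounds on the perturbations.} Let $h\in\mathcal S$ with $\|h\|=1$. Lemma \ref{lwave} gives
$$\int\|\Fo[h](t+iy,\cdot)\|_\infty dt\le n^C\exp(C|Ay|^\rho).$$
Shifting the contour in the inversion formula and optimizing over $y$ yields
\begin{equation}\label{etail}
|h(a,\mt b)|\le n^C\exp\big(-(|a|/A)^{2d}/C\big).
\end{equation}
In particular, $h$ is integrable and $\int h=0$. We now find $B\ge1$ and $S$ such that
$$\|h\|_\omega+\|h\|_\phi+\|h\|_\infty\le B,\qquad\int_\X\int_\R|\cT h(y|\mt x)|^2dyd\mt x=x_0^p\sum_{\mt m}\|\sigma_{\mt m}^{x_0\cdot}b_{\mt m}\|^2\le S^2.$$

In (I), \eqref{eout} and Lemma \ref{lwave} give $\|h\|_\phi+\|h\|_\infty\le n^{o(1)}$. Let $x:=\max_i(m_i-\sup I_i)$. If $x\le\eta N$, then $|\mt m|_q\le(1+2p\eta)N$. Otherwise $|\mt m|_q\le Cx$, and \eqref{echi} and \eqref{eG} give
\begin{equation}\label{ehigh}
\omega_{|\mt m|_q}\prod_i\big|G_i\big(\sqrt{\chi^c_{m_i}}\big)\big|\le C\exp(Cx\ln x-x^\rho/C)\le C.
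\end{equation}
So we can take $B=n^{\kappa\zeta(1+2p\eta)+o(1)}$. Next, let $t\in\mathcal J$. If $m_i<(1-2\eta)N$ for some $i\le k_q$, the factor $G_i$ in \eqref{ecoef} is at most $C\exp(-N^\rho/C)$ by \eqref{echi}, which is negligible. For the other $\mt m$, Lemma \ref{lsvd}(ii) gives $\sigma_{\mt m}^c\le(CT/N)^{k_q(1-2\eta)N}$. So we can take $S=n^{-k_q\zeta(1-2\eta)(\nu-2\eta)+o(1)}$.

In (II), \eqref{eout} and Lemma \ref{lsvd}(ii) give $\|h\|_\phi\le CT^s$ and allow $S=CT^{-p/2}$. If $|t|\ge T/2$ and $m\ge2000$, then $\chi_m^c\ge\chi_{2000}^{x_0T/2}\ge(2\sup I_i)^2$. Hence
$$\big|G_i\big(\sqrt{\chi_m^c}\big)\big|\le C\exp\big(-(m+\sqrt T)^\rho/C\big).$$
If $|t|<T/2$, the left-hand side of \eqref{ehigh} is at most $\exp(C\sqrt T\ln T)$, which is offset by \eqref{eout}. Thus $\|h\|_\omega\le C$. The last display and Lemma \ref{lsup} also give $\|v_i(c,\cdot)\|_\infty\le CT^{1/4}$ on $\mathcal J$. By the Cauchy--Schwarz inequality in $t$, $\|h\|_\infty\le CT^{(p+2)/4}$. So we can take $B=CT^s$.

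\smallskip\noindent\textbf{Step 4: conclusion.} Let $\delta:=n^{-\eta}\big(B^{-1}\wedge(S^{-1}\sqrt{D/n})\big)$. By \eqref{efbar}, $|\delta h|\le n^{-\eta+o(1)}f_0$ for $|a|\le A'$. By \eqref{eAA}, \eqref{efbar}, and \eqref{etail}, $|\delta h|\le f_0/n$ for $|a|>A'$. Hence $f_0+\delta h$ is a density and the three norms of $\delta h$ tend to $0$. So $f_0+\delta h\in\cH$.

For $\mt x\in\X$, we have $\cT f_0(y|\mt x)\ge n^{-o(1)}$ if $|y|\le2A'$, and $|\delta\cT h|\le\cT f_0/n$ otherwise. So the $\chi^2$ divergence for one observation is at most $n^{o(1)}\delta^2S^2+n^{-2}$. The Kullback--Leibler divergence between the samples under $f_0+\delta h$ and $f_0$ is therefore $o(D)$, uniformly in $h$.

In (I), the two hypotheses $f_0\pm\delta h$ give $\cR_n^*\ge\delta^2/C$. In (II), the unit sphere of $\mathcal S$ contains $2^{D/8}$ points at mutual distance at least $1/2$, and Fano's method gives the same bound (Lemma 2.9 and Theorem 2.7 in \cite{Tsybakov}). As $n\to\infty$ and then $\eta\to0$, $\ln\delta^2/\ln n$ tends to $-\vartheta_1$ in (I) and to $-\vartheta_2$ in (II).\hfill$\square$

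\subsection{Proofs of Propositions \ref{pclass} and \ref{pinter}}
\subsubsection*{Proof of Proposition \ref{pclass}}
(i) In case (C.3), take $\overline f$ from Section \ref{alower}. In the other cases, take the density proportional to $\epsilon\overline g(\epsilon a)e_0^{\otimes p}(\mt b)$ for small $\epsilon$. Its norms $\|\cdot\|_\phi$ and $\|\cdot\|_\omega$ are $O(\sqrt\epsilon)$, by \eqref{eBern}, and its norm $\|\cdot\|_w$ is $O(\epsilon^{(1-\mu)/2})$. If $\mu\le1$, these densities tend weakly to $0$ in $L^2(w\otimes W^{\otimes p})$ as $\epsilon\to0$. By Mazur's lemma, some of their convex combinations tend to $0$ in all three norms.

(ii) First let $W=W_{[-1,1]}$. Fix $\delta\in(0,1)$ and let $m+1\le|c|\delta^2/20$. The min-max principle with functions supported in $[-\delta/4,\delta/4]$ gives
$$\chi_m^c\le(2\pi(m+1)/\delta)^2+c^2\delta^2/16\le c^2\delta^2/4.$$
We use Agmon's argument \cite{Agmon}. Multiplying the eigenvalue equation by $e^{|c|b^2/2}\psi_m^c$ and integrating by parts gives
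$$\int_{-1}^1(3c^2b^2/4-\chi_m^c)e^{|c|b^2/2}\psi_m^c(b)^2db\le0.$$
The integrand can be negative only if $b^2<\delta^2/3$, so $\int_{|b|\ge\delta}(\psi_m^c)^2\le e^{-|c|\delta^2/3}$. The coefficients with $m_1+1>|c|\delta^2/20$ carry a weight $\omega_{|\mt m|_q}\ge e^{|t|/C}/C$. Hence $\iint_{|b_1|\ge\delta}e^{|t|/C}|F(t,\mt b)|^2d\mt b\,dt<\infty$ for some $C$. For almost every $\mt b$, the function $f(\cdot,\mt b)$ is thus analytic and compactly supported. So $f=0$.

Now let $W=\cosh(\pi\cdot/2)$. By Lemma \ref{lsvd}(iii), there is $t_0$ such that $(\sigma_{\mt m}^c)^{-2}\le C|c|^p\omega_{|\mt m|_q}$ for $|t|\ge t_0$. For almost every such $t$, the function $H_t:=\sum_{\mt m}b_{\mt m}(t)g_{\mt m}^c/\sigma_{\mt m}^c$ is in the range of $\F_c$, hence analytic on $[-1,1]^p$. Moreover, $F(t,\cdot)=\F_c^*H_t$, that is,
$$W^{\otimes p}(\mt b)F(t,\mt b)=\int_{[-1,1]^p}e^{-ic\mt u^\top\mt b}H_t(\mt u)d\mt u.$$
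By the Plancherel identity, the left-hand side is square integrable on $\{|t|\ge t_0\}\times\R^p$. By \eqref{eNaz}, $W^{\otimes p}f\in L^2(\R^{p+1})$. Its Fourier transform at $(t,\mt y)$ is entire in $t$ and vanishes for $t_0\le|t|<|\mt y|_\infty/x_0$. So it vanishes whenever $|\mt y|_\infty>x_0t_0$. For $|t|>t_0$, $H_t$ then vanishes near the boundary of the cube, so $H_t=0$. Inequality \eqref{eNaz} gives $f=0$.\hfill$\square$

\subsubsection*{Proof of Proposition \ref{pinter}}
For $|t|<\epsilon$, all arguments $t+ky$ lie in $(\epsilon,3J8^J\epsilon)$. The Cauchy--Schwarz inequality bounds $|\mathcal I_\epsilon[\xi](t)|$ by $2^J(8^J\epsilon)^{-1/2}\|\xi\|_{L^2(\epsilon,3J8^J\epsilon)}$, which gives \eqref{eI1}. The function $\F[g]-\mathcal I_\epsilon[\F[g]]$ is the Fourier transform of $g(a)$ times the average over $y$ of $(1-e^{iya})^J$. This average has modulus at most $2^J(1\wedge(8^J\epsilon|a|))^J$, which gives \eqref{eI2}.\hfill$\square$

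\subsection{Upper bounds}
\begin{lemma}\label{lfirst}
Uniformly over $f\in\cH$, we can write $\widetilde F-F=E'+E''$, where $\E\|E''\|^2\le C/n^2$ and $|\langle E'(t,\cdot),\varphi_{\mt m}^c\rangle_W|$ is at most $|b_{\mt m}(t)|$ for all $(t,\mt m)$, and at most $2\lambda_n/\sigma_{\mt m}^c$ on $\mathcal A$.
\end{lemma}
\noindent\textbf{Proof.} Split each cube of (S.1) into a fixed number of equal subcubes. By equivalence of norms, this number can be chosen so that any polynomial of degree less than $d_0$ has, throughout some subcube, at least half its maximal modulus on the cube. By Assumption \ref{aup}, the expected number of points $\mt U_i$ in a subcube is at least $n/C$ times its volume, hence at least $n^{1/(2p+1)}/C$. By the Chernoff bound, outside an event of negligible probability, every subcube contains at least half its expected number of points. Then $\sum_i|v(\mt U_i)|^2\ge n\|v\|_{L^2}^2/C$ on $\mathcal V$. So $\P(\Omega^c)$ is negligible. On $\Omega^c$, set $E':=0$ and $E'':=-F$.

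On $\Omega$, the least squares map $\Lambda$ is linear, depends only on the regressors, reproduces $\mathcal V$, and has norm at most $\sqrt{\ln n/n}$ from $\ell_2$ to $L^2([-1,1]^p)$. Using \eqref{ePhi}, write $\widehat c_{\mt m}=\sigma_{\mt m}^cb_{\mt m}+Z_{\mt m}+r_{\mt m}$, where $r_{\mt m}$ is the bias given the regressors. By Hoeffding's inequality, given the regressors,
$$\P(|Z_{\mt m}(t)|>x)\le4\exp(-nx^2/(16\ln n)).$$
So $\E[\indic_\Omega(|Z_{\mt m}(t)|-\lambda_n)_+^2]$ is negligible.

By \eqref{ePhi}, the derivatives of order $d_0$ of $\Phi(t,\cdot)$ are bounded by $C|t|^{d_0}\|F(t,\cdot)\|_W$. For $|t|\le n^{1/(p+1)}$, Taylor's formula puts $\Phi(t,\cdot)$ within $Cn^{-3}\|F(t,\cdot)\|_W$ of $\mathcal V$ in sup-norm. Hence $\sum_{\mt m}|r_{\mt m}(t)|^2\le Cn^{-6}\ln n\,\|F(t,\cdot)\|_W^2$.

Soft thresholding is $1$-Lipschitz, and it maps $z$ to the projection of $0$ onto the disk with center $z$ and radius $\lambda_n$. If this disk contains $\sigma_{\mt m}^cb_{\mt m}$, the error is at most $|\sigma_{\mt m}^cb_{\mt m}|\wedge2\lambda_n$. In general, the error exceeds this bound by at most $(|Z_{\mt m}|-\lambda_n)_++|r_{\mt m}|$. Put the excess, divided by $\sigma_{\mt m}^c$, in $E''$. On $\mathcal A$ we have $1/\sigma_{\mt m}^c\le n$, and the measure of $\mathcal A$ is polynomial in $n$. This gives the bound on $E''$. Outside $\mathcal A$, the coefficient of $\widetilde F-F$ is $-b_{\mt m}(t)$, and we put it in $E'$.\hfill$\square$

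\begin{lemma}\label{lmaster}
Assume $w\ge|\cdot|^\mu/C$. Uniformly over $f\in\cH$ and integers $K\in[k_0,K_*]$,
$$\|\widehat f_1-f\|\le(1+o(1))\Big(\sum_{|\mt m|_1>(1-1/J)K}\|b_{\mt m}\|^2\Big)^{1/2}+C^J\epsilon_K^{\mu/2}+e^{-\sqrt{J\ln n}/C}+2\|E''\|.$$
\end{lemma}
\noindent\textbf{Proof.} The map $\widetilde F\mapsto\widehat f_1$ is linear with norm at most $2$, by \eqref{eI1}. So we can assume $E''=0$. Call \emph{remainder} a term bounded by $e^{-\sqrt{J\ln n}/C}$. Let $\epsilon^*:=3J8^J\epsilon_*$ and $Q(t)^2:=\sum_{|\mt m|_1>(1-1/J)K}|b_{\mt m}(t)|^2$.

\smallskip\noindent\textbf{Step 1: the noise.} The definition of $K_*$ gives $K_*\le\ln n/(2J^2)$. Let $T:=n^{1/(2J(p+1))}$, $k_0\le k\le K_*$, $|\mt m|_1\le(1+1/J)k$, and $\epsilon_k\le|t|\le T$. Lemma \ref{lsvd}(ii) gives
$$(1\vee|t|)^{p/2}\sigma_{\mt m}^c\ge C^{-k}(\epsilon_k/k^\iota)^{(1+1/J)k}\ge n^{-1/2+1/J-C/J^2}.$$
So $(t,\mt m)\in\mathcal A$ and
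\begin{equation}\label{enoise}
|\langle E'(t,\cdot),\varphi_{\mt m}^c\rangle_W|\le(1\vee|t|)^{p/2}n^{-1/(2J)}.
\end{equation}

\smallskip\noindent\textbf{Step 2: $|t|\ge\epsilon_*$.} Use \eqref{enoise} with $k=K$ for $|\mt m|_1\le K$ and $|t|\le T$, and the bound $|b_{\mt m}(t)|$ otherwise. Since $\|\indic\{|t|>T\}F\|\le lT^{-s}$, the error on this region is at most $\|\indic\{|t|\ge\epsilon_*\}Q\|$ plus a remainder.

\smallskip\noindent\textbf{Step 3: $|t|<\epsilon_*$.} Let $\xi_{\mt j}(t):=\langle F(t,\cdot),e_{\mt j}\rangle_W$. For $|t|\le\epsilon^*$ we have $|c|\le e^{-J^2/2}$. So Lemma \ref{lcomp} applies to the norm $|\cdot|_1$ with $\eta=1/J$ and $y=J/(2C_0)$. It has two consequences. The first is
\begin{equation}\label{epoly}
\Big(\sum_{|\mt j|_1>K}|\xi_{\mt j}(t)|^2\Big)^{1/2}\le Q(t)+e^{-Jk_0/C}\|F(t,\cdot)\|_W,\qquad|t|\le\epsilon^*.
\end{equation}
For the second, let $|\mt j|_1\le K_*$ and $k=|\mt j|_1\vee k_0$, split $E'$ at $|\mt m|_1=(1+1/J)k$, and use \eqref{enoise}. This gives
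$$|\widetilde\xi_{\mt j}(t)-\xi_{\mt j}(t)|\le(\ln n)^pn^{-1/(2J)}+e^{-Jk_0/C}\|F(t,\cdot)\|_W,\qquad\epsilon_{|\mt j|_1}\le|t|\le\epsilon^*.$$
These are the only values of $\widetilde\xi_{\mt j}$ used in (S.3), and there are at most $(\ln n)^p$ indices $\mt j$. By \eqref{eI1}, replacing $\widetilde\xi_{\mt j}$ by $\xi_{\mt j}$ in (S.3) costs a remainder.

After this replacement, the indices $|\mt j|_1\le K$ contribute at most $C^J\epsilon_K^{\mu/2}$, by \eqref{eI2} and $\|f\|_w\le M$. By \eqref{eI1} and \eqref{epoly}, the other indices contribute at most $\|\indic\{|t|<\epsilon_*\}Q\|+2^{(1-J)/2}\|Q\|$ plus a remainder. The regions of Steps 2 and 3 are disjoint, so the Minkowski inequality gives the result.\hfill$\square$

\subsubsection*{Proof of (T2.1)}
Take $\gamma>2\sigma/\mu$ and $K:=\lfloor L_n/(2(\iota+\gamma))\rfloor$. Then $\epsilon_K=(\ln n)^{-\gamma+o(1)}$, so $K\in[k_0,K_*]$ and $C^J\epsilon_K^{\mu/2}=o(L_n^{-\sigma})$. Let $K':=(1-1/J)K/k_q$. Because $|\mt m|_1\le k_q|\mt m|_q$, the sum in Lemma \ref{lmaster} is at most
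$$(K')^{-2\sigma}\big(l^2-V_{K'}(f)\big),\qquad V_k(f):=\sum_{|\mt m|_q\le k}\omega_{|\mt m|_q}^2\|b_{\mt m}\|^2.$$
We claim that $\lim_k\inf_\cH V_k\ge l_0^2$. If $\mu\le1$, this holds because $l_0=0$. If $\mu>1$, the map $f\mapsto\int f$ is continuous on $L^2(w\otimes W^{\otimes p})$. So $\cH$ is convex, closed, and bounded there, hence weakly compact. The $V_k$ are weakly lower semicontinuous and increase to $\|\cdot\|_\omega^2$. For $x<l_0^2$, the compact sets $\{f\in\cH:V_k(f)\le x\}$ decrease to the empty set, so one of them is empty. This proves the claim. We conclude by letting $\gamma\to2\sigma/\mu$.\hfill$\square$

\subsubsection*{Proof of (T2.2)}
Take $K:=\lceil\sqrt{\mu k_q\ln n/(4\kappa)}\rceil$, which belongs to $[k_0,K_*]$. The first three terms in Lemma \ref{lmaster} are each at most $\exp(-(1+o(1))\kappa K/k_q)$.\hfill$\square$

\subsubsection*{Proof of (T2.3)}
Let $f^\sharp:=f\indic\{|a|>\widehat A\}$. Orthogonal projections are contractions and $\widehat A\,\widehat\epsilon=L_n$. So \eqref{eNaz}, applied to $\widehat f_2-(f-f^\sharp)$ for each $\mt b$, gives
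\begin{equation}\label{ef2}
\|\widehat f_2-f\|\le Ce^{CL_n}\big(\|\indic\{|t|\ge\widehat\epsilon\}E'\|+\|E''\|+\|f^\sharp\|\big),\qquad e^{CL_n}=n^{o(1)}.
\end{equation}
Let $\zeta:=1/(2(\kappa+\nu k_q))$, $N:=\lfloor\zeta L_n\rfloor$, and $T:=n^{1/(2s+p+1)}$. Let $f^{N,T}$ keep only the coefficients of $f$ with $|\mt m|_q\le N$ and $|t|\le T$. Then
\begin{equation}\label{ebias}
\|f-f^{N,T}\|^2\le l^2(\omega_N^{-2}+T^{-2s})\le n^{-(\vartheta_1\wedge\vartheta_2)+o(1)}.
\end{equation}

\smallskip\noindent\textbf{Step 1: the term $E'$.} Fix $0<\eta<\kappa/k_q$ and let $A:=(\ln n)^{\nu+\eta}$. We have $\widehat A\le2px_0+\max_i|\alpha_i|$ and
$$\P(|\alpha|>A/2)\le CM\Big(\int_{|a|>A/2}\frac{da}{w(a)}\Big)^{1/2},$$
which is negligible. So $\P(\widehat A>A)$ is negligible. Since $\|E'\|\le l$, we can replace $\widehat\epsilon$ by $\epsilon:=L_n/A$ in the term with $E'$ at a negligible cost. For $|\mt m|_q\le N$, Lemma \ref{lsvd}(ii) gives
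$$\sigma_{\mt m}^c\ge\begin{cases}n^{-\zeta k_q(\nu+\eta)+o(1)}&\text{if }\epsilon\le|t|\le N,\\n^{o(1)}|t|^{-p/2}&\text{if }N\le|t|\le T.\end{cases}$$
These pairs belong to $\mathcal A$. By Lemma \ref{lfirst},
$$\|\indic\{|t|\ge\epsilon\}E'\|^2\le n^{-1+o(1)}\big(n^{2\zeta k_q(\nu+\eta)}+T^{p+1}\big)+\|f-f^{N,T}\|^2.$$
Here $1-2\zeta k_q\nu=\vartheta_1$ and $T^{p+1}/n=n^{-\vartheta_2}$.

\smallskip\noindent\textbf{Step 2: the term $f^\sharp$.} Let $n'$ be the number of $i$ with $\mt X_i\in\X$. For these $i$, $\widehat A\ge|\alpha_i|$. By independence and exchangeability, $\E\int f^\sharp\le\E[1/(n'+1)]\le C/n$. Lemma \ref{lsup} and the Cauchy--Schwarz inequality give
$$\|f^{N,T}\|_\infty\le CT^{1/2}N^{p/2}(N+T)^p\le CT^{p+1}.$$
Since $\|f^\sharp\|^2=\int f^\sharp f\le\|f^{N,T}\|_\infty\int f^\sharp+\|f^\sharp\|\,\|f-f^{N,T}\|$, we obtain
$$\E\|f^\sharp\|^2\le CT^{p+1}/n+\|f-f^{N,T}\|^2.$$
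Insert both steps and \eqref{ebias} in \eqref{ef2}, and let $\eta\to0$.\hfill$\square$

\subsection{Proof of Theorem \ref{tmain}}
We always have $\|\widehat f-f\|\le\|\widehat f_1-f\|+\varrho_n$. So $\widehat f$ satisfies (T2.1) and (T2.2). In case (C.3), use Lemma \ref{lmaster} with $\mu=2$ and $K=k_0$. Both $\epsilon_{k_0}$ and $1/\omega_{k_0/(2p)}$ are at most $e^{-\sqrt{J\ln n}/C}$, so
$$\|\widehat f_1-f\|\le\varrho_n/2+2\|E''\|.$$
If $\|\widehat f_1-f\|\le\varrho_n$, then $f$ is in the ball and $\|\widehat f-f\|\le\|\widehat f_2-f\|$. Otherwise, $\|\widehat f-f\|\le2\|\widehat f_1-f\|\le8\|E''\|$. So $\widehat f$ satisfies (T2.3). The other statements follow from Theorem \ref{tlow}.\hfill$\square$

\section{Harmonic analysis}\label{aharm}
\subsection{Singular functions and orthogonal polynomials}
For $W=W_{[-1,1]}$, the $p_j$ are the normalized Legendre polynomials. For $W=\cosh(\pi\cdot/2)$, they are Meixner--Pollaczek polynomials, with
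\begin{equation}\label{egen}
\mathcal G(z,b):=\sum_{j\ge0}z^je_j(b)=\frac{e^{b\arctan z}}{\sqrt{2(1+z^2)}\,W(b)},\qquad|z|<1.
\end{equation}
Indeed, $\int e^{bx}db/W(b)=2/\cos x$ for $|x|<\pi/2$. So the scalar product of the right-hand sides at real $z$ and $z'$ is $1/(1-zz')$. Differentiating in $z$ gives $bp_j=(j+1)p_{j+1}+jp_{j-1}$, so the zeros of $p_N$ lie in $[-2N,2N]$.

For both weights, the coefficient of $b^k$ in $p_j$ has modulus at most $C^{j+1}/(k!)^{1-\iota}$. This is classical for Legendre polynomials. For the other weight, apply Cauchy's estimate to \eqref{egen} on $|z|=1/2$.

Bounds like (ii) and (iii) below appear in \cite{GG,GGsvd}. We prove the form that we need, with a test space similar to that of \cite{GGsvd}.

\begin{lemma}\label{lsvd}
Let $p=1$ and $s_m(z):=(|z|/(m+1)^\iota)^m$. For all $m,j\in\N_0$ and $c\ne0$,
\begin{enumerate}[(i)]
\item if $\|u\|_W=1$ and $u$ is orthogonal to $e_0,\dots,e_{m-1}$, then $|\F[u](z)|\le C^{m+1}s_m(z)$ for $|\Im z|\le1/2$;
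\item $C^{-m-1}(1\vee|c|)^{-1/2}(1\wedge s_m(c))\le\sigma_m^c\le\big(C^{m+1}s_m(c)\big)\wedge\big(C(1\vee|c|)^{-1/2}\big)$;
\item if $\iota=0$ and $|c|\ge1$, then $\sigma_m^c\ge|c|^{-1/2}e^{-Cm/|c|}/C$;
\item if $|c|\le1$, then $|\langle\varphi_m^c,e_j\rangle_W|\le C^{m+j+1}|c|^{|m-j|}$.
\end{enumerate}
\end{lemma}
\noindent\textbf{Proof.} For $\|u\|_W=1$ and $|\Im z|\le1/2$, Taylor's formula and the Cauchy--Schwarz inequality give
\begin{equation}\label{eTay}
\Big|\F[u](z)-\sum_{k<m}\frac{(iz)^k}{k!}\int b^ku(b)db\Big|\le\frac{|z|^m}{m!}\Big(\int\frac{b^{2m}e^{|b|}}{W(b)}db\Big)^{1/2}\le C^{m+1}s_m(z).
\end{equation}
This proves (i) and, by the min-max principle, the first upper bound in (ii). The second follows from the case $m=0$ and the Plancherel identity.

For the lower bounds, use the $(m+1)$-dimensional space of functions $u=\sum_{k=0}^ma_k\indic_{[k\delta,(k+1)\delta)}$. Let $P(z):=\sum_ka_kz^k$ and $\theta:=|c|\delta$. If $\theta\le\pi$, then
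$$\|\F_cu\|_{L^2(-1,1)}^2\ge\frac{\delta^2}4\int_{-1}^1|P(e^{i\theta x})|^2dx,\qquad\|u\|_W^2\le W((m+1)\delta)\,\delta\sum_k|a_k|^2.$$
The choice $\theta=\pi$ gives (iii). For (ii), take $\delta=(m+1)^{-\iota}\wedge|c|^{-1}$. Then $W((m+1)\delta)\le C^{m+1}$ and $\theta^m=1\wedge s_m(c)$. Interpolate $P$ at the points $e^{i\theta(y+k/(m+1))}$, $k=0,\dots,m$. On the unit circle, the Lagrange polynomials are bounded by $(4(m+1)/\theta)^m/(k!(m-k)!)\le(C/\theta)^m$. Integrating over $y\in[0,1/(m+1)]$ gives
$$\sum_k|a_k|^2\le C^{m+1}\theta^{-2m}\int_0^1|P(e^{i\theta x})|^2dx,$$
and (ii) follows.

For (iv) with $j\ge m$, use $|\langle\varphi_m^c,e_j\rangle_W|\le\|\F_ce_j\|_{L^2(-1,1)}/\sigma_m^c$ with (i) and (ii). For $j<m$, apply \eqref{eTay} to $u=\varphi_m^c$ and $z=cx$. By (ii), the Taylor polynomial has norm at most $C^{m+1}s_m(c)$ in $L^2(-1,1)$. Expanding it in Legendre polynomials shows that its coefficients satisfy a bound of the same form. Hence $|\int b^k\varphi_m^c|\le C^{m+1}k!\,|c|^{-k}s_m(c)$ for $k<m$. The bound on the coefficients of $p_j$ gives
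$$|\langle\varphi_m^c,e_j\rangle_W|\le C^{m+j+1}\sum_{k\le j}(k!)^\iota|c|^{-k}s_m(c)\le C^{m+j+1}|c|^{m-j}.\qquad\square$$

\begin{lemma}\label{lcomp}
There is $C_0$ such that, for all $q\in\{1,\infty\}$, $\eta\in(0,1]$, $y\ge1$, and $0<|c|\le e^{-C_0y/\eta}$,
$$|\langle\varphi_{\mt m}^c,e_{\mt j}\rangle_W|\le e^{-yk}\quad\text{whenever}\quad k:=|\mt m|_q\vee|\mt j|_q>(1+\eta)(|\mt m|_q\wedge|\mt j|_q).$$
\end{lemma}
\noindent\textbf{Proof.} We have $k\ge1$ and $|\mt m-\mt j|_1\ge\eta k/2$. By Lemma \ref{lsvd}(iv), the left-hand side is at most $C^{3pk}|c|^{\eta k/2}$.\hfill$\square$

\begin{lemma}\label{ldom}
Let $\eta\in(0,1)$ and $\sigma>0$. For all large even $N$, there are real functions $u_N\in\mathrm{span}\{e_j:N\le j\le(1+\eta)N\}$ and $\overline u_N$ with $\|u_N\|_W=1$ and $\overline u_N\ge|u_N|+e_0$. They can be chosen to satisfy either one of
\begin{enumerate}[(a)]
\item $\sum_j(1+j)^\sigma|\langle\overline u_N,e_j\rangle_W|\le C$;
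\item $\overline u_N\in\mathrm{span}\{e_j:j\le N\}$ and $\|\overline u_N\|_W\le N^C$.
\end{enumerate}
\end{lemma}
\noindent\textbf{Proof.} Let $W=W_{[-1,1]}$. Bernstein's inequality (Theorem 7.3.3 in \cite{Szego}) gives $|e_j(b)|\le C(1-b^2)^{-1/4}$. So $(1-b^2)e_{N+2}$ is uniformly bounded, and its norm is bounded away from $0$ because $e_j^2$ cannot concentrate at $\pm1$. Normalize it to get $u_N$, and take $\overline u_N=Ce_0$. Now let $W=\cosh(\pi\cdot/2)$.

(a) Take an integer $d>\sigma+2$ and $k:=\lfloor\eta N/(2d)\rfloor$. Let
$$P(z)=\sum_ja_jz^j:=z^N\Big(\sum_{j=0}^{k-1}(-z^2)^j\Big)^d,\qquad u_N:=\sum_j\frac{a_j}{|\mt a|_2}e_j.$$
At most $dk$ coefficients are nonzero and $|\mt a|_1=k^d$, so $|\mt a|_2\ge N^{d-1/2}/C$. With $z=(1-1/N)e^{i\theta}$,
$$u_N=\frac1{2\pi|\mt a|_2}\int_0^{2\pi}P(1/z)\,\mathcal G(z,\cdot)\,d\theta.$$
Let $x:=1+N|\cos\theta|$. Then $|1+z^2|\ge x/(CN)$, so $|P(1/z)|\le C(N/x)^d$. The number $r:=\tan(\Re\arctan z)\in(-1,1)$ satisfies $r/(1-r^2)=\Re z/(1-|z|^2)$, so $1/(1-|r|)\le Cx$. By \eqref{egen}, $|\mathcal G(z,\cdot)|\le C\sqrt N\,\mathcal G(r,\cdot)$. Thus we can take
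$$\overline u_N:=e_0+CN\int_0^{2\pi}x^{-d}\,\mathcal G(r,\cdot)\,d\theta.$$
Property (a) follows from $\sum_j(1+j)^\sigma|r|^j\le Cx^{\sigma+1}$ and $N\int_0^{2\pi}x^{\sigma+1-d}d\theta\le C$.

(b) Take $u_N:=e_N$. Write $p_N=P_1P_2$, where $P_1$ and $P_2$ have the same leading coefficient and take the zeros of $p_N$ alternately. For real $b$, $\big|\ln|P_1(b+i)/P_2(b+i)|\big|$ is at most the total variation of $x\mapsto\ln|b+i-x|$ on $[-2N,2N]$, which is at most $2\ln(1+4N)$. Since $|P_k(b)|\le|P_k(b+i)|$,
$$|p_N(b)|\le(P_1(b)^2+P_2(b)^2)/2\le(1+4N)^2|p_N(b+i)|.$$
By \eqref{egen}, the coordinates of $p_N(\cdot+i)$ on $p_N,\dots,p_0$ are Taylor coefficients of $e^{i\arctan z}=(1+iz)/\sqrt{1+z^2}$. They have modulus at most $1$. So $\overline u_N:=e_0+(P_1^2+P_2^2)/(2W)$ satisfies (b).\hfill$\square$

\subsection{Properties of the PSWF and their differential operator}
Here $W=W_{[-1,1]}$.
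\begin{lemma}\label{lsup}
The operator $(1+\cL_0)^{-1}$ is bounded from $L^2(-1,1)$ to $L^\infty(-1,1)$, and $\|\psi_m^c\|_\infty\le C(1+m+|c|)$. For fixed $m$, $\|\psi_m^c\|_\infty=O(|c|^{1/4})$ as $|c|\to\infty$.
\end{lemma}
\noindent\textbf{Proof.} We have $\|e_j\|_\infty=\sqrt{j+1/2}$. Splitting the Legendre series of $v$ at $K\ge1$ gives
$$\|v\|_\infty\le CK\|v\|_W+CK^{-1}\|(1+\cL_0)v\|_W.$$
This proves the first claim. For the second, take $K=1+m+|c|$ and use \eqref{echi}. For the third, $\sigma_m^c\|\psi_m^c\|_\infty\le\int|\psi_m^c|$, and
$$\Big(\int|\psi_m^c|\Big)^2\le\int(1+|c|b^2)(\psi_m^c)^2db\int\frac{db}{1+|c|b^2}\le\Big(1+\frac{\chi_m^c}{|c|}\Big)\frac\pi{\sqrt{|c|}}.$$
We conclude by Lemma \ref{lsvd}(ii).\hfill$\square$

\begin{lemma}\label{lwave}
Let $d\ge1$ be an integer, $\Gamma(a)=\exp(-a^{2d})$, and $\rho=2d/(2d-1)$. For real $x,y$,
\begin{equation}\label{eGS}
|\F[\Gamma](x+iy)|\le C\exp(-|x|^\rho/C+C|y|^\rho).
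\end{equation}
Let $I\subset[0,\infty)$ be a compact interval, $I^\pm:=I\cup(-I)$, and $G:=(2\pi)^{-1}\indic_{I^\pm}*\F[\Gamma]$. Then
\begin{equation}\label{eG}
|G(\lambda)-\indic_{I^\pm}(\lambda)|\le C\exp\big(-\mathrm{dist}(\lambda,\partial I^\pm)^\rho/C\big).
\end{equation}
If $u$ is real and $\|u\|_W=1$, then $v(c,\cdot):=G(\sqrt{\cL_c})u$ is real and even in $c$. It extends to an entire function with values in $L^\infty(-1,1)$, and
$$\|v(z,\cdot)\|_\infty\le C(1+\sup I+|z|)^3\exp(C|\Im z|^\rho).$$
The constants depend only on $d$.
\end{lemma}
\noindent\textbf{Proof.} We have $\Re(a+ir)^{2d}\ge a^{2d}/2-Cr^{2d}$. Moving the integral which defines $\F[\Gamma]$ to $\R+ir$ gives
$$|\F[\Gamma](x+iy)|\le e^{-rx+Cr^{2d}}\int e^{-ay-a^{2d}/2}da.$$
Optimizing over $r$ yields \eqref{eGS}. Then \eqref{eG} follows from $\int\F[\Gamma]=2\pi$.

Let $\Theta(\tau):=\pi^{-1}\Gamma(\tau)\int_I\cos(\lambda\tau)d\lambda$. Then $G(\lambda)=\int\Theta(\tau)\cos(\lambda\tau)d\tau$ and $|\Theta(\tau)|+|\Theta''(\tau)|(1+\sup I)^{-2}\le C(1+\sup I)e^{-\tau^{2d}/2}$. For real $c$, two integrations by parts give
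\begin{equation}\label{ewave}
(1+\cL_0)v(c,\cdot)=\int\big((1-c^2b^2)\Theta(\tau)-\Theta''(\tau)\big)\cos(\tau\sqrt{\cL_c})u\,d\tau.
\end{equation}
On $L^2(-1,1)^3$, consider
$$\mathcal D_z:=\begin{pmatrix}0&\sqrt{\cL_0}&zb\\\sqrt{\cL_0}&0&0\\zb&0&0\end{pmatrix}.$$
For real $c$, $\mathcal D_c$ is self-adjoint and exchanges the first component with the last two, and the upper left entry of $\mathcal D_c^2$ is $\cL_c$. So the upper left entry of $e^{i\tau\mathcal D_c}$ is $\cos(\tau\sqrt{\cL_c})$.

The operator $\mathcal D_z-\mathcal D_c$ is $z-c$ times a fixed operator of norm $1$. The Dyson series shows that $z\mapsto e^{i\tau\mathcal D_z}$ is entire and, taking $c=\Re z$, that its norm is at most $e^{|\tau\Im z|}$. Hence the right-hand side of \eqref{ewave} extends to an entire function with values in $L^2(-1,1)$. Its norm is at most
$$C(1+\sup I+|z|)^3\int e^{|\tau\Im z|-\tau^{2d}/2}d\tau\le C(1+\sup I+|z|)^3\exp(C|\Im z|^\rho).$$
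Apply $(1+\cL_0)^{-1}$ and Lemma \ref{lsup}.\hfill$\square$

\end{document}
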